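# The general solution and the N-peakons of the Degasperis–Procesi equation with self-consistent sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Degasperis–Procesi equation with self-consistent sources (DPESCS) is linearized for any number of bounded sources and any initial momentum that is a finite signed measure. All solutions are expressed through Fredholm determinants and resolvents, and their lifespan is determined exactly. For nonnegative momentum, global existence and uniqueness are proved for arbitrary source strengths. The N-peakon solutions are obtained for all N, which answers a question of Huang, Zeng and Ragnisco. The positive N-peakons of the Camassa–Holm equation with sources are also found.

## 1 Introduction

A soliton equation with self-consistent sources couples an integrable wave equation to solutions of its own spectral problem. Such systems go back to Mel'nikov [1] and model the interaction of long and short waves in fluids and plasmas.

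The Camassa–Holm (CH) equation [2] and the Degasperis–Procesi (DP) equation [3] are the cases $b=2$ and $b=3$ of
$$m_t+um_x+bu_xm=0,\qquad m=u-u_{xx}.\tag{1.1}$$
Both have N-peakon solutions
$$u=\sum_{i=1}^N m_i(t)e^{-|x-x_i(t)|},\tag{1.2}$$
which were computed by inverse spectral methods in [4] and [5]. For DP peakons of both signs the spectrum can degenerate, and the generic formulas then fail [6, 7]. A sharp blow-up criterion for strong solutions of the DP equation is given in [8].

Huang, Zeng and Ragnisco [9] introduced the DPESCS
$$m_t+um_x+3u_xm=-\frac16\sum_{j=1}^n\lambda_j\,\partial(1-\partial^2)(4-\partial^2)(q_jr_j),\tag{1.3a}$$
$$q_{j,xxx}=q_{j,x}-\lambda_jmq_j,\qquad r_{j,xxx}=r_{j,x}+\lambda_jmr_j,\tag{1.3b}$$
with real constants $\lambda_j\ne0$. They found a Lax pair, conservation laws and, for $n=1$, a single peakon and a symmetric peakon–antipeakon pair. They left the N-peakon solutions open, both for (1.3) and for its CH counterpart. For the latter, N-solitons on a nonzero background and a single peakon appear in [10], and inverse scattering is treated in [11]. We know of no solution of the Cauchy problem for (1.3), and of no N-peakon formula for either system.

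Here we solve the Cauchy problem for (1.3) with bounded sources. The initial momentum is any finite signed measure, and the $\lambda_j$ need not be eigenvalues. Theorem 1 identifies all solutions with solutions of a linear system, without any assumption on the spectrum. Theorem 2 integrates that system for prescribed source strengths and gives global solutions for nonnegative momentum. Theorem 3 gives the N-peakons, and Theorem 4 treats the CH case.

Our method is triangular factorization, as developed for Toda flows in [12, 13]. Its closest predecessors are McKean's determinant formulas [14] and Li's factorization [15], both for the CH equation without sources. The link between DP peakons and a Toda lattice is due to [16]. The rank-one identity (2.10) below is an operator form of the Cauchy kernel structure in [5, 17]. The new point is that this identity absorbs all the source terms.

Section 2 gives a Lax representation along characteristics. Section 3 contains the conservation laws and the linear system. The solutions are constructed in section 4, and section 5 lists what remains open.

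## 2 The DPESCS and its Lax pair

### 2.1 The DPESCS for measures

Let $J=[0,t_0)$ with $0<t_0\le\infty$.

**Definition 1.** A *solution* on $J$ consists of finite real measures $m(t)$, continuous in $t$ against bounded continuous test functions, and of functions $q_j,r_j\in C(J;C_b(\mathbb R))$. They must satisfy (1.3) in distributions, where $u=\frac12e^{-|x|}*m$ and $um_x+3u_xm$ is read as $\partial(4-\partial^2)(u^2/2)$.

At a jump, a function of locally bounded variation is assigned the mean of its one-sided limits. The Leibniz rule then holds. In particular, $\operatorname{sgn}0=0$ and the Heaviside function has $\theta(0)=\frac12$.

Drop the index $j$ and put $W=qr_x-q_xr$ and $P=qr-q_xr_x$. By (1.3b), $C_0=q_{xx}r-q_xr_x+qr_{xx}-qr$ is independent of $x$, and
$$(4-\partial^2)(qr)=3P-C_0,\qquad (1-\partial^2)P=2(q_{xx}-q)(r_{xx}-r)+C_0-\lambda Wm.$$
Hence $\partial(1-\partial^2)(4-\partial^2)(qr)=-3\lambda[(Wm)_x+2W_xm]$, which for smooth $m$ is an identity of [9]. Similarly $\partial(4-\partial^2)(u^2/2)=(um)_x+2u_xm$. So, given (1.3b), equation (1.3a) is equivalent to
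$$m_t+(vm)_x+2v_xm=0,\qquad v=u-\tfrac12\sum_j\lambda_j^2W_j.\tag{2.1}$$

Some growth restriction on the sources is needed. Without one, $W$ and $W_x$ could take arbitrary values at a peak, and every $C^1$ curve $(x_1(t),m_1(t))$ with $m_1\neq0$ would be a one-peakon solution. The explicit solutions in [9] have bounded sources.

Let $k(x)=\frac12\int_{-\infty}^xe^{-|s|}ds$. Then $k'-k'''=\delta$ and
$$k(x)+k(-x)=1,\qquad k-k''=\theta,\qquad k'(x)\mp k''(x)=\theta(\pm x)e^{\mp x}.\tag{2.2}$$
The bounded solutions of $g'=g'''$ are constants. Therefore (1.3b) is equivalent to
$$q_j=\alpha_j+\lambda_jk*(q_jm),\qquad r_j=\beta_j-\lambda_jk*(r_jm),\tag{2.3}$$
where $\alpha_j(t)=q_j(-\infty,t)$ and $\beta_j(t)=r_j(-\infty,t)$. Substitution into $W_j$ and $W_{j,x}=q_jr_{j,xx}-q_{j,xx}r_j$ gives
$$v=\int k'(x-y)f(x,y)\,m(dy),\qquad v_x=\int k''(x-y)f(x,y)\,m(dy),\tag{2.4}$$
where
$$f(x,y)=1+\tfrac12\sum_j\lambda_j^3\big(q_j(x)r_j(y)+r_j(x)q_j(y)\big).$$

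The total variation of $m(t)$ is locally bounded by the uniform boundedness principle. Thus $v$ is bounded and Lipschitz in $x$, locally uniformly in $t$. Define
$$\dot X=v(X,t),\quad X(\xi,0)=\xi,\qquad a(\xi,t)=\exp\Big(-\int_0^tv_x(X(\xi,s),s)\,ds\Big).\tag{2.5}$$
Each $X(\cdot,t)$ is an increasing bi-Lipschitz homeomorphism. We write $X_\#$ for the push-forward of measures.

**Lemma 1.** *Given (2.3), equation (2.1) holds with $m(0)=\mu$ if and only if $m=X_\#(a^2\mu)$.*

*Proof.* Sufficiency follows by differentiating $\int\chi(X,t)a^2d\mu$ for a test function $\chi$.

Conversely, put $\nu(t)=\mu-2\int_0^tX(s)^{-1}_\#(v_xm)(s)\,ds$. Then $\sigma=m-X_\#\nu$ solves $\sigma_t+(v\sigma)_x=0$ with $\sigma(0)=0$. For a bounded Lipschitz velocity this problem has only the zero solution among weakly continuous signed measures [18, Proposition 8.1.7]. Hence $\nu(t)=\mu-2\int_0^tv_x(X(s),s)\nu(s)\,ds$, and Gronwall's inequality gives $\nu=a^2\mu$. ∎

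For smooth data, $m^{1/3}(dx-v\,dt)=m(\xi,0)^{1/3}d\xi$. So $\xi$ is a reparametrization of the reciprocal coordinate, but it also makes sense for peakons.

### 2.2 The Lax representation of the DPESCS

Fix $\mu=m(0)$. Functions of $\xi$ and kernels $A(\xi,\eta)$ are bounded and Borel unless stated otherwise, and carry the supremum norm. Kernels are multiplied and applied by integration against $\mu$, and an identity $I$ is adjoined. We write
$$\langle g,g'\rangle=\int gg'\,d\mu,\qquad (g\otimes g')(\xi,\eta)=g(\xi)g'(\eta),\qquad A^*(\xi,\eta)=A(\eta,\xi),$$
$$A_-(\xi,\eta)=\theta(\xi-\eta)A(\xi,\eta),\qquad A_+=A-A_-.$$
A kernel is *lower* if it vanishes for $\xi<\eta$. Lower kernels form an algebra. They also act on functions that are $O(e^\xi)$, and their transposes act on functions that are $O(e^{-\xi})$.

For a solution of the DPESCS, set
$$p_\pm=ae^{\pm X},\qquad Q_j=a\,q_j(X),\qquad R_j=a\,r_j(X),\qquad K(\xi,\eta)=a(\xi)a(\eta)\,k\big(X(\xi)-X(\eta)\big).$$
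By Lemma 1, equation (2.3) becomes
$$(I-\lambda_jK)Q_j=\alpha_ja,\qquad (I+\lambda_jK)R_j=\beta_ja.\tag{2.6}$$
Introduce
$$F=a\otimes a+\tfrac12\sum_j\lambda_j^3(Q_j\otimes R_j+R_j\otimes Q_j),\qquad h=Ka+\tfrac12\sum_j\lambda_j^2(\beta_jQ_j-\alpha_jR_j).\tag{2.7}$$
Both are continuous in $t$ in the supremum norm. We have $\dot p_\pm=(\pm v-v_x)(X)\,p_\pm$ and $\dot a=-v_x(X)\,a$. Using (2.2)–(2.4), we obtain
$$\dot p_+=F_-p_+,\qquad \dot p_-=-F_+p_-,\qquad \dot a=F_-a-h.\tag{2.8}$$
The kernel $K$ satisfies
$$K(\xi,\eta)=\tfrac12p_+(\xi)p_-(\eta)\quad\text{for }\xi\le\eta,\tag{2.9}$$
$$K+K^*=a\otimes a.\tag{2.10}$$
Finally, (2.6) gives $\lambda_jKQ_j=Q_j-\alpha_ja$ and $\lambda_jKR_j=\beta_ja-R_j$. These relations and (2.7) alone imply
$$KF+FK^*=h\otimes a+a\otimes h.\tag{2.11}$$

**Lemma 2.** $\dot K=F_-K-KF_-$.

*Proof.* Let $E=\dot K-F_-K+KF_-$. For $\xi\le\eta$, both products involve only values of $K$ given by (2.9). So
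$$2E(\xi,\eta)=(\dot p_+-F_-p_+)(\xi)\,p_-(\eta)+p_+(\xi)\,(\dot p_-+F_+p_-)(\eta)=0.$$
By (2.10), (2.8) and (2.11),
$$E+E^*=(\dot a-F_-a)\otimes a+a\otimes(\dot a-F_-a)+KF+FK^*=0.$$
An antisymmetric kernel that vanishes for $\xi\le\eta$ is zero. ∎

## 3 The conservation laws and the linearization of the DPESCS

We use Fredholm's determinant [19],
$$\det(I+A)=\sum_{l\ge0}\frac1{l!}\int\det\big[A(\eta_i,\eta_{i'})\big]_{i,i'=1}^l\,d\mu^{\otimes l}.$$
It is multiplicative and satisfies Jacobi's derivative formula, with $\operatorname{tr}A=\int A(\eta,\eta)\,d\mu$. If it is nonzero, $I+A$ is invertible; otherwise $I+A$ has a null vector. The series for $\det(I+A)$ and for $\det(I+A)(I+A)^{-1}$ converge uniformly on bounded sets of kernels.

Let $T$ solve $\dot T=F_-T$ with $T(0)=I$. Then $T-I$ and $T^{-1}-I$ are lower. By Lemma 2 and (2.8),
$$K=TK_0T^{-1},\qquad p_+=Te^\xi,\qquad\text{where }K_0(\xi,\eta)=k(\xi-\eta).\tag{3.1}$$
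Consequently the entire function
$$D(\lambda)=\det(I-\lambda K)=\sum_{l\ge0}\frac{(-\lambda)^l}{l!}\int\det\big[k(x_i-x_{i'})\big]\,dm^{\otimes l}\tag{3.2}$$
does not depend on $t$. Its coefficients are conserved quantities that remain meaningful for peakons.

Now put $\varphi=T^{-1}a$, $\hat q_j=T^{-1}Q_j$ and $\hat r_j=T^{-1}R_j$. Equations (2.6)–(2.8) become
$$\dot\varphi=-K_0\varphi-\tfrac12\sum_j\lambda_j^2(\beta_j\hat q_j-\alpha_j\hat r_j),\qquad\varphi(0)=1,\tag{3.3a}$$
$$(I-\lambda_jK_0)\hat q_j=\alpha_j\varphi,\qquad (I+\lambda_jK_0)\hat r_j=\beta_j\varphi.\tag{3.3b}$$
For given $\alpha_j,\beta_j$ this system is linear, and its operator $K_0$ is fixed by the initial data. In a solution of (3.3) we require $\varphi$ to be $C^1$ in $t$, and $\hat q_j,\hat r_j,\alpha_j,\beta_j$ to be continuous.

To any solution of (3.3) on $J$ we attach
$$G=\varphi\otimes\varphi+\tfrac12\sum_j\lambda_j^3(\hat q_j\otimes\hat r_j+\hat r_j\otimes\hat q_j),\qquad \gamma=-\int_0^tG\,ds,\qquad\Gamma=I+\gamma.\tag{3.4}$$
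Let $\Gamma_\xi$ be the restriction of $\Gamma$ to $(-\infty,\xi)$, and let $\tau(\xi,t)=\det\Gamma_\xi$. The right limit $\tau(\xi+,t)$ is the determinant on $(-\infty,\xi]$.

Let $t_*$ be the first time at which $\inf_\xi\tau(\xi,t)=0$, or $t_*=t_0$ if there is none. Since $\tau(\cdot,0)=1$ and $\tau$ is continuous in $t$ uniformly in $\xi$, we have $t_*>0$. For $t<t_*$ define
$$(Sg)(\xi)=g(\xi)-\int_{\eta<\xi}\gamma(\xi,\eta)\,(\Gamma_\xi^{-1}g)(\eta)\,\mu(d\eta).\tag{3.5}$$

**Lemma 3.** *The problem $\dot T=(TGT^*)_-T$, $T(0)=I$, with $T-I$ lower, has a unique maximal solution, defined exactly on $[0,t_*)$. With $F=TGT^*$, it satisfies*
$$T\Gamma T^*=I,\qquad Tg=\sqrt{\frac{\tau(\xi)}{\tau(\xi+)}}\;Sg,\qquad \tau(\xi,t)=\exp\Big(-\int_0^t\!\int_{\eta<\xi}F(\eta,\eta)\,d\mu\,ds\Big).\tag{3.6}$$

*Proof.* Picard's theorem gives a maximal solution on some $[0,t_1)$. Its inverse solves $\frac d{dt}T^{-1}=-T^{-1}F_-$, so $T^{-1}-I$ is lower. Since $F_-+(F_-)^*=F$, the derivative of $(T^*T)^{-1}$ is $-G$. Thus $\Gamma=(T^*T)^{-1}$.

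By triangularity, this identity and $F=TGT^*$ survive restriction to any left half-line. Jacobi's formula then gives
$$\partial_t\log\tau=-\operatorname{tr}(T_\xi^*T_\xi G_\xi)=-\operatorname{tr}F_\xi.$$
This proves the formula for $\tau$, and likewise for $\tau(\xi+)$. In particular $t_1\le t_*$.

Put $L=T-I$ and $d(\xi)=1+L(\xi,\xi)\mu(\{\xi\})$. Then $\dot d=\frac12F(\xi,\xi)\mu(\{\xi\})\,d$, so $d=\sqrt{\tau(\xi)/\tau(\xi+)}$. The kernel part of $T\Gamma=(T^*)^{-1}$ vanishes for $\eta<\xi$. This is the Gelfand–Levitan equation
$$L(\xi,\eta)+\int_{\zeta<\xi}L(\xi,\zeta)\gamma(\zeta,\eta)\,\mu(d\zeta)=-d(\xi)\gamma(\xi,\eta),\qquad\eta<\xi,$$
and solving it gives $Tg=d\,Sg$.

Suppose $t_1<t_*$. On $[0,t_1)$ the determinants are bounded above and away from zero, and the $\Gamma_\xi^{-1}$ are uniformly bounded. So $T\varphi$, $T\hat q_j$ and $T\hat r_j$ are bounded, and therefore so is $F$. By Gronwall's inequality $T$ is bounded and extends past $t_1$, a contradiction. ∎

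## 4 Solution of the DPESCS

### 4.1 The general solution

**Theorem 1.** *Let $\mu$ be any finite real measure.*

*(a) Every solution of (3.3) on $J$ gives a solution of the DPESCS on $[0,t_*)$ with $m(0)=\mu$, by*
$$X=\log\frac{Se^\xi}{S\varphi},\qquad u(x,t)=\frac12\int e^{-|x-X(\xi,t)|}\,\frac{\tau(\xi)}{\tau(\xi+)}\,(S\varphi)(\xi)^2\,\mu(d\xi),\tag{4.1a}$$
$$q_j(X,t)=\frac{S\hat q_j}{S\varphi},\qquad r_j(X,t)=\frac{S\hat r_j}{S\varphi}.\tag{4.1b}$$

*(b) Every solution of the DPESCS on $J$ with $m(0)=\mu$ arises in this way from exactly one solution of (3.3), and for that solution $t_*=t_0$.*

*(c) If $t_*<t_0$ in (a), the solution cannot be continued past $t_*$, and*
$$\int_0^{t_*}\!\!\int\Big|1+\sum_j\lambda_j^3q_jr_j\Big|\,d|m|\,dt=\infty.$$

*Proof.* (a) Take $T$ from Lemma 3. On $[0,t_*)$ define
$$a=T\varphi,\quad Q_j=T\hat q_j,\quad R_j=T\hat r_j,\quad p_+=Te^\xi,\quad p_-=(T^*)^{-1}e^{-\xi},\quad K=TK_0T^{-1}.$$
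Then (2.6)–(2.8) hold, with $F=TGT^*$.

*Step 1: the form of $K$.* Since $K_0(\xi,\eta)=\frac12e^\xi e^{-\eta}$ for $\xi\le\eta$, triangularity gives (2.9). The computation leading to (2.11), applied to (3.3), gives
$$K_0G+GK_0^*=-\frac d{dt}(\varphi\otimes\varphi).$$
As $K_0+K_0^*=1\otimes1$, integration yields $K_0\Gamma+\Gamma K_0^*=\varphi\otimes\varphi$. Multiplying by $T$ on the left and $T^*$ on the right gives (2.10). On the diagonal, (2.9) and (2.10) say that $p_+p_-=a^2$.

Let $[0,t_2)\subset[0,t_*)$ be the maximal interval on which $\inf_\xi a>0$ and $\inf_\xi e^{-\xi}p_+>0$. On it put $X=\log(p_+/a)$. Then $X-\xi$ is bounded and $p_\pm=ae^{\pm X}$. With $Y(\xi,\eta)=\operatorname{sgn}(\xi-\eta)\,(X(\xi)-X(\eta))$, equations (2.8)–(2.10) give
$$\frac{K(\xi,\eta)}{a(\xi)a(\eta)}=\frac12+\frac12\operatorname{sgn}(\xi-\eta)\big(1-e^{-Y}\big),\tag{4.2}$$
$$\dot X=\frac12\int e^{-Y}\,\frac{F(\xi,\eta)}{a(\xi)}\,a(\eta)\,\mu(d\eta),\qquad \frac{\dot a}{a}=\frac12\int\operatorname{sgn}(\xi-\eta)\,e^{-Y}\,\frac{F(\xi,\eta)}{a(\xi)}\,a(\eta)\,\mu(d\eta).\tag{4.3}$$

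*Step 2: $X$ is increasing.* Work on a compact subinterval of $[0,t_2)$, on which $Y$ is bounded below. Let $\Lambda=[\xi_1,\xi_2]$, and let $w(t)$ be the oscillation of $X(\cdot,t)$ on $\Lambda$. The constants $C$ below do not depend on $\Lambda$ or $\eta$.

If $\eta\notin\Lambda$, then $\operatorname{sgn}(\xi-\eta)$ is constant on $\Lambda$ and $Y(\cdot,\eta)$ has oscillation $w$ there. If $\eta\in\Lambda$, then $|Y(\cdot,\eta)|\le w$ on $\Lambda$. In both cases $e^{-Y}$ and the expression (4.2) have oscillation at most $Cw$ on $\Lambda$. By (2.6) the same holds for $Q_j/a$ and $R_j/a$. It therefore holds for $F(\cdot,\eta)/a$ and, by (4.3), for $\dot X$.

Gronwall's inequality now gives, for $s\le t$,
$$\operatorname{osc}_\Lambda\big(X(\cdot,t)-X(\cdot,s)\big)\le\big(e^{C(t-s)}-1\big)\,w(s).$$
If $X(\cdot,s)$ is increasing, then $w(s)=X(\xi_2,s)-X(\xi_1,s)$. So while $e^{C(t-s)}\le\frac32$, every increment of $X$ changes by a factor in $[\frac12,\frac32]$. Starting from $X(\xi,0)=\xi$, finitely many such steps show that $X(\cdot,t)$ is an increasing bi-Lipschitz homeomorphism.

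*Step 3: the equation.* Now $Y=|X(\xi)-X(\eta)|$, and (4.2) equals $k(X(\xi)-X(\eta))$. Define $m=X_\#(a^2\mu)$, $q_j(X)=Q_j/a$ and $r_j(X)=R_j/a$. Then (2.6) is (2.3), which also gives the continuity required in Definition 1. By (2.4), equations (4.3) are equivalent to (2.5). Lemma 1 shows that we have a solution on $[0,t_2)$.

*Step 4: $t_2=t_*$.* Otherwise $a$, $Q_j$ and $R_j$ are bounded on $[0,t_2]$. We have
$$|m|(\mathbb R)\le\|a\|^2|\mu|(\mathbb R),\qquad |q_j|\le|\alpha_j|+|\lambda_j|\,\|aQ_j\|\,|\mu|(\mathbb R),$$
and similarly for $r_j$. By (2.4), $v$ and $v_x$ are bounded on $[0,t_2)$. Hence so are $\log a$ and $X-\xi$, which contradicts the maximality of $t_2$.

Formulas (4.1) now follow from (3.6).

(b) Section 3 produces a solution of (3.3) and an operator $T$ on all of $J$ with $\dot T=(TGT^*)_-T$. Lemma 3 gives $t_*=t_0$, and (3.1) and (3.6) give (4.1). Conversely, by Step 3 the objects $X$, $a$, $F$ and $T$ used in (a) are exactly those attached to the resulting solution in sections 2 and 3. So the two constructions are inverse to each other.

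(c) We have $\int|F(\eta,\eta)|\,d|\mu|=\int|1+\sum_j\lambda_j^3q_jr_j|\,d|m|$. The last formula in (3.6) forces the stated divergence, which is impossible for a solution defined beyond $t_*$. ∎

### 4.2 The solution with prescribed source strengths

Equations (1.3b) leave the size of the sources free. We measure it by the *strength*
$$s_j(t)=q_j(+\infty,t)\,r_j(-\infty,t).$$
The system is unchanged under $(\lambda_j,q_j,r_j)\mapsto(-\lambda_j,r_j,-q_j)$. So we may assume $D(-\lambda_j)\ne0$, unless $D$ vanishes at both $\pm\lambda_j$. That exceptional case is still covered by Theorem 1.

**Lemma 4.** *Let $K+K^*=a\otimes a$, let $D(\lambda)=\det(I-\lambda K)$, and suppose $D(-\lambda)\neq0$. Put*
$$\rho=\frac{D(\lambda)}{D(-\lambda)},\qquad q^\lambda=(I+\lambda K^*)^{-1}a,\qquad r^\lambda=(I+\lambda K)^{-1}a,\qquad \Omega_\lambda(K)=\lambda^3\rho\,K(I-\lambda^2K^2)^{-1}.$$
*At zeros of $D(\lambda)$, define $\Omega_\lambda$ by continuity in $\lambda$. Then*
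$$\rho=1-\lambda\langle a,q^\lambda\rangle,\qquad (I-\lambda K)q^\lambda=\rho a,$$
$$\Omega_\lambda a=\tfrac12\lambda^2(q^\lambda-\rho r^\lambda),\qquad\Omega_\lambda+\Omega_\lambda^*=\tfrac12\lambda^3(q^\lambda\otimes r^\lambda+r^\lambda\otimes q^\lambda).$$

*Proof.* Since $D(\lambda)(I-\lambda K)^{-1}$ is entire, $\Omega_\lambda$ is well defined, and by continuity we may assume $\rho\neq0$. The first two identities follow from $I-\lambda K=I+\lambda K^*-\lambda\,a\otimes a$. The third follows from
$$\Omega_\lambda=\tfrac12\lambda^2\rho\,\big[(I-\lambda K)^{-1}-(I+\lambda K)^{-1}\big].$$
The resolvent identity gives $(I-\lambda K)^{-1}-(I+\lambda K^*)^{-1}=\lambda\rho^{-1}q^\lambda\otimes r^\lambda$. Adding the transpose proves the fourth. ∎

Given continuous functions $s_j$ on $[0,\infty)$, put
$$\Theta(t)=tK_0+\sum_j\Big(\int_0^ts_j\Big)\,\Omega_{\lambda_j}(K_0).\tag{4.4}$$

**Theorem 2.** *Suppose $D(-\lambda_j)\ne0$ for all $j$. The DPESCS has a solution on $[0,t_*)$ with $m(0)=\mu$ and strengths $s_j$. It is given by (4.1) with*
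$$\varphi=e^{-\Theta}1,\qquad\hat q_j=s_je^{-\Theta}q^{\lambda_j},\qquad\hat r_j=e^{-\Theta}r^{\lambda_j},\qquad\Gamma=e^{-\Theta}e^{-\Theta^*},\tag{4.5}$$
*where $q^\lambda,r^\lambda$ are formed from $(K_0,1)$. Every solution with these data has the same $m$ and the same products $q_j(x)r_j(y)$, and lives at most until $t_*$.*

*If $\mu\ge0$ and $\lambda_j>0$, the hypothesis holds automatically and $t_*=\infty$.*

*Proof.* All $\Theta(t)$ commute with each other and with $K_0$. By Lemma 4, the functions (4.5) solve (3.3) with $\alpha_j=s_j\rho(\lambda_j)$ and $\beta_j=1$. The same lemma gives $G=e^{-\Theta}(\dot\Theta+\dot\Theta^*)e^{-\Theta^*}$, and hence the formula for $\Gamma$.

The invertible operator $O=Te^{-\Theta}$ satisfies $OO^*=T\Gamma T^*=I$. Moreover
$$a=O1,\qquad Q_j=s_jOq^{\lambda_j},\qquad R_j=Or^{\lambda_j},\qquad K=OK_0O^*.\tag{4.6}$$
Therefore $q_j(+\infty)=\alpha_j+\lambda_j\langle a,Q_j\rangle=s_j$. As $\beta_j=1$, the strengths are the prescribed ones.

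For uniqueness, take any solution with strengths $s_j$. By (2.6) and (2.10), $(I+\lambda_jK^*)Q_j=q_j(+\infty)\,a$. Since $D$ is conserved, Lemma 4 applies to $(K(t),a(t))$. With $q^\lambda,r^\lambda$ now formed from this pair,
$$Q_j=q_j(+\infty)\,q^{\lambda_j},\qquad R_j=\beta_jr^{\lambda_j},\qquad\alpha_j=\rho(\lambda_j)\,q_j(+\infty).$$
Hence $h=\Xi a$ and $F=\Xi+\Xi^*$, where $\Xi=K+\sum_js_j\Omega_{\lambda_j}(K)=T\dot\Theta T^{-1}$. It follows that
$$\dot\varphi=-\dot\Theta\varphi,\qquad\dot\Gamma=-\dot\Theta\Gamma-\Gamma\dot\Theta^*.$$
So $\varphi$ and $\Gamma$ are those of (4.5). They determine $t_*$, $T$, $X$, $a$ and $K$, and therefore $Q_j\otimes R_j$.

Finally let $\mu\ge0$ and $\lambda>0$, and put $M=\mu(\mathbb R)$. Since $\langle g,K_0g\rangle=\frac12\langle1,g\rangle^2\ge0$, we have $\|(I+\lambda K_0)g\|_2\ge\|g\|_2$ in $L^2(\mu)$, and likewise for $K_0^*$. A null vector of $I+\lambda K_0$ thus vanishes $\mu$-almost everywhere, and then everywhere because $g=-\lambda K_0g$. So $D(-\lambda)\ne0$ and $\|q^\lambda\|_2,\|r^\lambda\|_2\le\sqrt M$. As $O$ is an isometry, (4.6) and (3.6) give
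$$\tau(\xi,t)\ge\exp\Big(-M\int_0^t\Big(1+\sum_j\lambda_j^3|s_j|\Big)ds\Big).$$
Hence $t_*=\infty$. ∎

### 4.3 The N-peakon solutions of the DPESCS

Take $\mu=2\sum_{i=1}^Nc_i\delta_{\xi_i}$ with $\xi_1<\dots<\xi_N$ and $c_i\ne0$. On values at the atoms, $K_0$ acts as the matrix $\big(2c_l\,k(\xi_i-\xi_l)\big)_{i,l}$. Using (3.3b), we can rewrite (3.3a) as
$$\dot\varphi=-K_0\Big(\varphi+\tfrac12\sum_j\lambda_j^3(\beta_j\hat q_j+\alpha_j\hat r_j)\Big).$$
So a solution of the $N$-dimensional system at the atoms extends uniquely to all $\xi$.

Define the symmetric matrix
$$H=\operatorname{diag}\Big(\frac1{2c_i}\Big)+\big(\gamma(\xi_i,\xi_l)\big)_{i,l}.$$
In the setting of Theorem 2 it equals $e^{-\Theta}\operatorname{diag}\big(\frac1{2c_i}\big)\,(e^{-\Theta})^{\mathsf T}$, with $\Theta$ read as a matrix. Let $\Delta_i$ be its leading principal minor of order $i$, with $\Delta_0=1$. Let $\Delta_i[g]$ be that minor with its last column replaced by $(g(\xi_1),\dots,g(\xi_i))^{\mathsf T}$.

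**Theorem 3.** *The solutions of the DPESCS with N-peakon initial data are exactly the functions (1.2) with*
$$x_i=\log\frac{\Delta_i[e^\xi]}{\Delta_i[\varphi]},\qquad m_i=\frac{\Delta_i[\varphi]^2}{2\Delta_{i-1}\Delta_i},\tag{4.7}$$
*together with the sources (4.1b), where $(\varphi,\hat q_j,\hat r_j)$ solves (3.3). They exist up to the first zero of $\Delta_1\cdots\Delta_N$.*

*Proof.* We have $\tau(\xi_i+)=\Delta_i\prod_{l\le i}2c_l$. The Schur complement formula gives $(Sg)(\xi_i)=\Delta_i[g]/\Delta_{i-1}$. Insert both into Theorem 1. ∎

No condition is placed on the signs of the $c_i$ or on the spectrum. In particular, the peakon–antipeakon setting of [9], where $D(\pm\lambda_1)=0$, is included.

For positive peakons the formulas can be put in spectral form. We recall the following from [5, Theorem 2.12 and Corollary 2.23]. Suppose all $m_i>0$. Let $\psi_x-\psi_{xxx}=zm\psi$, with $\psi=e^x$ for $x<x_1$ and $\psi=Ae^x+B+Ce^{-x}$ for $x>x_N$. Then $A(z)$ has $N$ simple positive zeros $z_l$, and
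$$-\frac{B}{2zA}=\sum_l\frac{b_l}{z-z_l},\qquad b_l>0.$$
The peakons are recovered from
$$x_{N+1-l}=\log\frac{U_l}{V_{l-1}},\qquad m_{N+1-l}=\frac{U_l^2V_{l-1}^2}{Z_lZ_{l-1}},\qquad Z_l=U_lV_l-U_{l+1}V_{l-1}.\tag{4.8}$$
Here
$$U_l=\sum_{|\mathcal I|=l}\ \prod_{i\in\mathcal I}b_i\prod_{\substack{i<i'\\ i,i'\in\mathcal I}}\frac{(z_i-z_{i'})^2}{z_i+z_{i'}},$$
$V_l$ is the same sum with $z_ib_i$ in place of $b_i$, $U_0=V_0=1$, and $U_{N+1}=V_{-1}=0$.

**Proposition 1.** *Let all $c_i>0$ and $\lambda_j>0$. The solution with strengths $s_j$ is (4.8), with constant $z_l$ and with $b_l(t)=b_l(0)\exp\int_0^t\omega_l$, where*
$$\omega_l=\frac1{z_l}+\sum_{j=1}^ns_j\,\lambda_j^3z_l\,\frac{\prod_{i\ne l}(z_i^2-\lambda_j^2)}{\prod_i(z_i+\lambda_j)^2}.\tag{4.9}$$

*(a) Let the strengths be constant, and number the $z_l$ so that $\omega_1\ge\dots\ge\omega_N$. As $t\to\infty$, $x_{N+1-l}-\omega_lt$ converges and $m_{N+1-l}$ has a positive limit. This limit is $1/z_l$ if no other $\omega_i$ equals $\omega_l$. Peakons with equal $\omega_l$ stay at bounded distance.*

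*(b) If $n=N$ and the $\lambda_j$ are distinct, every vector $(\omega_l)\in\mathbb R^N$ is attained. So every positive N-peakon profile is a travelling wave of any prescribed speed for suitable strengths. Any two such profiles with the same $z_l$ are joined by a solution in any positive time.*

*Proof.* We have $\psi=Ae^x+z\,k*(\psi m)$ and $B=z\int\psi\,dm$. So the $1/z_l$ are the eigenvalues of $K$, and $D(\lambda)=\prod_l(1-\lambda/z_l)$. By (4.6) and $p_+=Oe^\Theta e^\xi$,
$$\frac B{zA}=\big\langle a,(I-zK)^{-1}p_+\big\rangle=\big\langle1,(I-zK_0)^{-1}e^{\Theta}e^\xi\big\rangle.$$
On the eigenspace of $K_0$ for $1/z_l$, the operator $\dot\Theta$ is multiplication by (4.9). Taking residues gives $b_l(t)$.

(a) Put $\nu_l=\omega_1+\dots+\omega_l$. Both $e^{-\nu_lt}U_l$ and $e^{-\nu_lt}V_l$ have positive limits, which proves the claim on positions. Since $\nu_{l+1}+\nu_{l-1}\le2\nu_l$, the quantity $e^{-2\nu_lt}Z_l$ converges. Its limit is nonzero, because the heights in (4.8) are bounded by the conserved sum $\sum_im_i$. Hence the heights have positive limits.

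If $\omega_l$ differs from all other $\omega_i$, then $Z_i\sim U_iV_i$ and $V_i/U_i\to z_1\cdots z_i$ for $i=l-1$ and $i=l$. The limiting height is then $1/z_l$.

(b) Up to nonzero row and column factors, the matrix in (4.9) consists of the Lagrange basis polynomials for the nodes $z_i^2$, evaluated at the $N$ distinct points $\lambda_j^2$. It is therefore invertible. If all $\omega_l$ equal $\omega$, then (4.8) is a translation at speed $\omega$. Any prescribed positive ratios $b_l(t)/b_l(0)$ are reached with constant $\omega_l$. ∎

For $N=n=1$, $\lambda_1=z_1=1/c$ and $s_1=-4c^2\alpha'(t)$, formula (4.9) gives the speed $c-\alpha'(t)$. This is the one-peakon solution of [9].

### 4.4 The N-peakon solutions of the CH equation with sources

In the form given in [10], this system is
$$m_t+(vm)_x+v_xm=0,\qquad v=u+2\sum_j\lambda_j\chi_j^2,\qquad\chi_{j,xx}=\big(\tfrac14+\lambda_jm\big)\chi_j.$$
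Take $\mu$ as in section 4.3 with all $c_i>0$, take the $\chi_j$ real and bounded, and restrict all kernels to the atoms. The N-peakon equations are $\dot X=v(X)$ and $\dot a=-\frac12v_x(X)\,a$, with $m=X_\#(a^2\mu)$. In this subsection we put
$$K=a(\xi)a(\eta)e^{-|X(\xi)-X(\eta)|/2},\qquad p_\pm=ae^{\pm X/2},\qquad\Phi_j=a\,\chi_j(X),\qquad K_0=K(0).$$
Boundedness means $\chi_j=-\lambda_je^{-|x|/2}*(\chi_jm)$, so $\Phi_j=-\lambda_jK\Phi_j$. The operator $K$ is positive definite. Its eigenvalues are simple, since $\chi_j$ is determined by its coefficient of $e^{x/2}$ at $-\infty$.

The proof below shows that the spectrum is constant, so a source vanishes unless $-1/\lambda_j$ is an eigenvalue of $K_0$. We assume it is, and let $\Pi_j$ be the corresponding spectral projection.

**Theorem 4.** *For any continuous $s_j\ge0$ there is a unique N-peakon solution $u$ with $m(0)=\mu$ and $\int\chi_j^2\,dm=s_j$. It is global, and*
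$$x_i=\log\frac{p_+(\xi_i)}{p_-(\xi_i)},\qquad m_i=c_i\,p_+(\xi_i)p_-(\xi_i),\qquad p_+=Te^{\xi/2},\qquad p_-=(T^*)^{-1}e^{-\xi/2}.$$
*Here $T$ is the lower triangular matrix with positive diagonal such that*
$$T^*T=e^\Theta,\qquad\Theta=\tfrac t2K_0-2\sum_j\lambda_j^2\Big(\int_0^ts_j\Big)\Pi_j.$$

*Proof.* Inserting the convolution formulas for $u$ and $\chi_j$ into $\dot p_\pm=\frac12(\pm v-v_x)p_\pm$ shows that the peakon equations are equivalent to
$$\dot p_+=F_-p_+,\qquad\dot p_-=-F_+p_-,\qquad F=\tfrac12K-2\sum_j\lambda_j^2\,\Phi_j\otimes\Phi_j.$$
As in Lemma 2, $\dot K-F_-K+KF_-$ vanishes for $\xi\le\eta$. It is symmetric because $F$ commutes with $K$, so it is zero. With $\dot T=F_-T$ and $T(0)=I$ we get $K=TK_0T^{-1}$ and $F=T\dot\Theta T^{-1}$. Hence $\frac d{dt}(T^*T)=T^*T\dot\Theta$, which proves the formulas and uniqueness.

Conversely, $e^\Theta$ is positive definite, so its factor $T$ exists for all $t$. Differentiation gives $\dot T=F_-T$ with $F=T\dot\Theta T^{-1}$. Since $Te^{-\Theta/2}$ is orthogonal, $K=TK_0T^{-1}$ is symmetric and positive definite. By triangularity its kernel is $p_+(\xi)p_-(\eta)$ for $\xi\le\eta$. Positivity of its principal minors of orders one and two keeps $p_\pm$ positive and the $x_i$ ordered. Taking $\Phi_j$ to be $\sqrt{s_j}$ times a continuous unit eigenvector of $K$ for $-1/\lambda_j$ gives $F$ the form above. So the peakon equations hold. ∎

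## 5 Conclusion

For finite momentum and bounded sources, the DPESCS is equivalent to the linear system (3.3) for as long as its solution exists. The sources conserve the spectrum but change the speeds of the peakons, so bound states and rigid multi-peakon waves become possible.

Three problems are not treated here:

- the continuation of sign-changing solutions past $t_*$, where shocks are expected;
- sources that grow at infinity, for which the spectrum need not be conserved;
- the Cauchy problem on a nonzero background.

## References

[1] V. K. Mel'nikov, Integration method of the Korteweg–de Vries equation with a self-consistent source, Phys. Lett. A 133 (1988) 493.

[2] R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, Phys. Rev. Lett. 71 (1993) 1661.

[3] A. Degasperis, D. D. Holm and A. N. W. Hone, A new integrable equation with peakon solutions, Theor. Math. Phys. 133 (2002); arXiv:nlin/0205023.

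[4] R. Beals, D. H. Sattinger and J. Szmigielski, Multipeakons and the classical moment problem, Adv. Math. 154 (2000) 229.

[5] H. Lundmark and J. Szmigielski, Degasperis–Procesi peakons and the discrete cubic string, Int. Math. Res. Pap. (2005); arXiv:nlin/0503036.

[6] J. Szmigielski and L. Zhou, Peakon–antipeakon interactions in the Degasperis–Procesi equation, arXiv:1301.0171.

[7] H. Lundmark and B. Shuaib, Ghostpeakons and characteristic curves for the Camassa–Holm, Degasperis–Procesi and Novikov equations, SIGMA 15 (2019) 017.

[8] Z. Luo, W. Ye and Z. Yin, A sharp criterion for finite-time blow-up and global existence in the Degasperis–Procesi equation, arXiv:2611.39877.

[9] Y. Huang, Y. Zeng and O. Ragnisco, The Degasperis–Procesi equation with self-consistent sources, arXiv:0807.0085.

[10] Y. Huang, Y. Yao and Y. Zeng, On Camassa–Holm equation with self-consistent sources and its solutions, arXiv:0811.2552.

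[11] I. I. Baltaeva and G. U. Urazboev, About the Camassa–Holm equation with a self-consistent source, Ufa Math. J. 3:2 (2011) 10.

[12] W. W. Symes, The QR algorithm and scattering for the finite nonperiodic Toda lattice, Physica D 4 (1982) 275.

[13] P. Deift, L.-C. Li and C. Tomei, Matrix factorizations and integrable systems, Comm. Pure Appl. Math. 42 (1989) 443.

[14] H. P. McKean, Fredholm determinants and the Camassa–Holm hierarchy, Comm. Pure Appl. Math. 56 (2003) 638.

[15] L.-C. Li, Factorization problem on the Hilbert–Schmidt group and the Camassa–Holm equation, Comm. Pure Appl. Math. 61 (2008) 186.

[16] X.-K. Chang, X.-B. Hu and S.-H. Li, Degasperis–Procesi peakon dynamical system and finite Toda lattice of CKP type, Nonlinearity 31 (2018) 4746.

[17] M. Bertola, M. Gekhtman and J. Szmigielski, Cauchy biorthogonal polynomials, arXiv:0904.2602.

[18] L. Ambrosio, N. Gigli and G. Savaré, Gradient Flows in Metric Spaces and in the Space of Probability Measures, 2nd ed., Birkhäuser, 2008.

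[19] I. Fredholm, Sur une classe d'équations fonctionnelles, Acta Math. 27 (1903) 365.
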